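\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{tikz}
\tikzset{dot/.style = {circle, fill, minimum size=4pt, inner sep=0pt}}

\newcommand{\paths}{\mathcal{P}}
\newcommand{\scen}{\mathcal{S}_k}
\newcommand{\tests}{\mathcal{T}}
\newcommand{\blocks}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\chif}{\chi_{\mathrm{f}}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\mrfdec}{$\textup{MRF}^{\star}$}
\newcommand{\rnidec}{$\textup{RNI}^{\star}$}

\title{The Exact Complexity of Maximum Robust Flow and Randomized Network Interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Exact Complexity of Maximum Robust Flow}
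\authorrunning{}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In \textsc{Maximum Robust Flow} (MRF), a planner sends flow along the $s$-$t$-paths of a capacitated network. An adversary then deletes $k$ arcs and destroys the flow on every path that uses one of them. The planner maximizes the amount that is guaranteed to survive. Matuschke recently proved that MRF is $\cls{P}^{\cls{NP}[\log]}$-hard and that its integer version is $\Sigma_2^P$-hard. He left open the exact complexity of the problem, the size of its optimal solutions, and its approximability. We prove the following, with $k$ part of the input:
(1)~MRF is $\cls{EXP}$-complete, even on acyclic networks with only two capacity values, both polynomially bounded.
(2)~The integer version is $\cls{NEXP}$-complete.
(3)~Optimal strategies of both players can require exponential support.
(4)~It is $\cls{NP}$-hard to approximate MRF within $2-\varepsilon$. Under a planted dense subhypergraph hypothesis, it is hard to approximate within $k^{1-\varepsilon}$, which nearly matches the known $O(k)$-approximations.
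\end{abstract}

\section{Introduction}

Flow that has been assigned to fixed routes cannot always be rerouted when links fail. It is then natural to choose the routes so that as much flow as possible survives the worst failure. Aneja, Chandrasekaran, and Nair~\cite{ACN} formalized this task as \textsc{Maximum Robust Flow} (MRF), a game between a \emph{planner} and an \emph{interdictor}.

An instance consists of a digraph $D=(V,A)$, possibly with parallel arcs, capacities $u\in\mathbb{Q}_+^A$, terminals $s,t\in V$, and a budget $k\le|A|$. Write $\paths$ for the set of $s$-$t$-paths. A \emph{flow} is a vector $x\in\mathbb{Q}_+^{\paths}$ with $\sum_{P\ni a}x_P\le u_a$ for all $a\in A$, and $X$ is the set of flows. The interdictor picks a member of $\scen:=\{S\subseteq A:|S|\le k\}$. We put
\[
\rho(x,S):=\sum_{P\in\paths:\,P\cap S=\emptyset}x_P,\qquad
\rho(x):=\min_{S\in\scen}\rho(x,S),\qquad
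\OPT:=\max_{x\in X}\rho(x).
\]
Requiring $|S|=k$ would not change $\rho(x)$. In the \emph{integral} version, all $x_P$ must be integers, and the optimum is denoted by $\OPT_{\mathbb Z}$.

In \textsc{Randomized Network Interdiction} (RNI), the interdictor moves first. It announces a probability distribution $z$ on $\scen$, with the aim of minimizing $\max_{x\in X}\sum_S z_S\,\rho(x,S)$. By linear programming duality, this minimum is again $\OPT$~\cite{BNO}. Following~\cite{Mat}, we consider these decision problems:
\begin{quote}
\textbf{\mrfdec:} Given an instance and $L\in\mathbb{Q}_+$, is $\OPT\ge L$?\\[3pt]
\textbf{\rnidec:} Given an instance and $L\in\mathbb{Q}_+$, is $\OPT<L$?
\end{quote}
The number $\OPT$ is the value of a linear program with one variable per path and one constraint per arc and per member of $\scen$. Both problems therefore lie in $\cls{EXP}$. Integral {\mrfdec} lies in $\cls{NEXP}$, since one can guess $x$ and check every $S$. We show that these obvious upper bounds are tight.

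\subsection{Previous results on the complexity of MRF/RNI}

The case $k=1$ is solvable in polynomial time~\cite{ACN}. For $k=2$, Du and Chandrasekaran~\cite{DC} showed that the separation problem of the dual program is $\cls{NP}$-hard. Disser and Matuschke~\cite{DM} pointed out that this does not imply hardness of MRF, and they proved strong $\cls{NP}$-hardness when $k$ is part of the input.

The closest work to ours is by Matuschke~\cite{Mat}. He proved that {\mrfdec} is $\cls{NP}$-complete for every fixed $k\ge2$. For unbounded $k$, he showed that {\mrfdec} and {\rnidec} are $\cls{P}^{\cls{NP}[\log]}$-hard and that Integral {\mrfdec} is $\Sigma_2^P$-hard. He asked for the exact complexity of the problems, noting that even membership in $\cls{PSPACE}$ was open. He also asked whether optimal solutions can require exponential support.

The known approximation ratios grow linearly in $k$~\cite{BSHI,BNO,BNS}. In particular, Bertsimas, Nasrabadi, and Orlin~\cite{BNO} achieve $1+\lfloor k/2\rfloor\lceil k/2\rceil/(k+1)$ for MRF and RNI. Whether a constant ratio is possible was asked in~\cite{DM}. For the fractional problems, only fully polynomial-time approximation schemes had been ruled out~\cite{Mat}. Deterministic network interdiction is known to be roughly at least as hard to approximate as \textsc{Densest Subgraph} with a size bound~\cite{CZ,GSS,JV}.

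Zero-sum games whose payoff matrix is given by an arbitrary Boolean circuit are $\cls{EXP}$-hard to solve exactly~\cite{FKS}; see also~\cite{FIKU}. This does not directly apply to MRF, where the payoff only records whether a path meets a set and where the interdictor may pick any $k$ arcs.

\subsection{Our contribution}

\subsubsection*{Exact complexity of MRF/RNI.}
Our main result determines the complexity of both problems.

\begin{theorem}\label{thm:exp}
{\mrfdec} and {\rnidec} are $\cls{EXP}$-complete. This holds even if $D$ is acyclic and $u\in\{1,M\}^A$ for an integer $M$ bounded by a polynomial in $|A|$.
\end{theorem}

By the time hierarchy theorem, MRF thus has no polynomial-time algorithm, \emph{unconditionally}. In fact, for some $\delta>0$ it cannot be solved in time $O(2^{|A|^\delta})$ on these instances. Moreover, {\mrfdec} is in $\cls{PSPACE}$ only if $\cls{PSPACE}=\cls{EXP}$.

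\begin{theorem}\label{thm:nexp}
Integral {\mrfdec} is $\cls{NEXP}$-complete, even if $D$ is acyclic.
\end{theorem}

Theorem~\ref{thm:nexp} uses capacities encoded in binary. With polynomially bounded capacities, an integral flow has polynomially many paths, so the problem is in $\Sigma_2^P$ and the bound of~\cite{Mat} is tight. For such capacities, Theorem~\ref{thm:exp} shows that the fractional problem is strictly harder than the integral one, unless $\Sigma_2^P=\cls{EXP}$. We also answer the question about supports.

\begin{theorem}\label{thm:support}
For every $n\in\mathbb N$, there is an instance of size polynomial in $n$ in which every optimal flow uses at least $2^n$ paths and every optimal solution of RNI uses at least $2^n$ sets.
\end{theorem}

\subsubsection*{Hardness of approximation.}
Evaluating a given solution is itself difficult, so we distinguish three tasks. An algorithm \emph{$\gamma$-approximates the value} if it outputs a number in $[\OPT/\gamma,\OPT]$. It \emph{$\gamma$-approximates MRF} if it lists a flow $x$ with $\rho(x)\ge\OPT/\gamma$. It \emph{$\gamma$-approximates RNI} if it lists a distribution $z$ whose objective value is at most $\gamma\cdot\OPT$.

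\begin{theorem}\label{thm:two}
Let $\varepsilon\in(0,1)$. Unless $\cls P=\cls{NP}$, no polynomial-time algorithm $(2-\varepsilon)$-approximates the value or MRF.
\end{theorem}

Stronger assumptions, stated in Section~\ref{sec:linear}, give much larger factors.

\begin{theorem}\label{thm:linear}
Let $\varepsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] Under Almost-ETH, no polynomial-time algorithm $2^{(\log k)^{1-\varepsilon}}$-approximates the value or RNI.
\item[(b)] Under the planted dense subhypergraph hypothesis, no polynomial-time algorithm $k^{1-\varepsilon}$-approximates the value, MRF, or RNI.
\end{enumerate}
\end{theorem}

Under the latter hypothesis, the exponent of $k$ in the ratio of~\cite{BNO} is optimal.

\subsubsection*{Technical overview: subcube games.}
Theorems~\ref{thm:exp} to~\ref{thm:two} pass through one intermediate problem. A \emph{subcube game} is given by positive integers $r,n,U$ and a nonempty family $\tests$ of \emph{tests}. A test is a subset $T$ of the set of \emph{labels} $\Lambda:=[r]\times[n]\times\{0,1\}$. It determines $r$ possibly empty subcubes
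\[
Q_j(T):=\{y\in\{0,1\}^n:(j,i,y_i)\notin T\text{ for all }i\in[n]\},\qquad j\in[r].
\]
A \emph{strategy} $\mu$ consists of functions $\mu_1,\dots,\mu_r:\{0,1\}^n\to\mathbb Q_+$, each of total mass at most $U$. We put
\[
\mu(T):=\sum_{j\in[r]}\mu_j(Q_j(T)),\qquad \val:=\max_\mu\min_{T\in\tests}\mu(T),
\]
and we define $\val_{\mathbb Z}$ by restricting to integral strategies.

The game is \emph{succinct} if $\tests$ is given by a 3-CNF formula $\varphi$ with variables $\xi_\lambda$ for $\lambda\in\Lambda$ and possibly further variables. Here $T\in\tests$ if and only if some satisfying assignment has $\{\lambda:\xi_\lambda=1\}=T$. By the Cook--Levin construction, we can compute such a formula in polynomial time whenever membership in $\tests$ is decidable in polynomial time.

\begin{theorem}\label{thm:reduction}
Given a succinct subcube game, with $U$ in binary, one can compute in polynomial time an acyclic MRF instance and an integer $L_0$ such that
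\[
L_0+\min\{1,\val\}\le\OPT\le L_0+\val .
\]
The same inequalities hold for $\OPT_{\mathbb Z}$ and $\val_{\mathbb Z}$. All capacities lie in $\{1,U,M\}$ for an integer $M$ such that $M-U$ is bounded by a polynomial in $|A|$.
\end{theorem}

Two ideas come from~\cite{Mat}: restricting the interdictor to a prescribed family of attacks, and encoding exponentially many choices by the paths through a chain of alternatives. Our way of enforcing the restriction is different, and we do not use the reductions of~\cite{Mat}. A control network forces the interdictor to spend its entire budget on an attack that encodes a test. This attack also cuts every surviving chain arc off from the control network, at both of its ends. The planner therefore gains nothing by splicing paths of the two parts, and we never need to force a particular path decomposition.

The rest of the paper proceeds as follows.
\begin{enumerate}
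\item Section~\ref{sec:games} encodes exponentially long Boolean formulas as subcube games. Horn formulas give $\cls{EXP}$-hardness, and general formulas give $\cls{NEXP}$-hardness for integral strategies.
\item Section~\ref{sec:reduction} proves Theorem~\ref{thm:reduction} in a more general form, which we apply in Sections~\ref{sec:support} and~\ref{sec:two} to obtain Theorems~\ref{thm:support} and~\ref{thm:two}.
\item Section~\ref{sec:linear} proves Theorem~\ref{thm:linear} with a separate network, whose value measures the smallest violation of Hall's condition in a set family.
\end{enumerate}

\subsection{Notation}

We write $[n]:=\{1,\dots,n\}$, and $f(Y):=\sum_{y\in Y}f(y)$ for a function $f$ and a set $Y$. Logarithms are binary. A \emph{bundle} is a set of parallel arcs. An arc or path \emph{survives} $S$ if it avoids $S$. We specify a test by its subcubes. A nonempty subcube in position $j$ contributes the labels $(j,i,b)$ for which its $i$th coordinate is fixed to $1-b$. An empty subcube contributes all labels with first entry $j$.

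\section{Hardness of subcube games}\label{sec:games}

In this section we prove the following result. Together with Theorem~\ref{thm:reduction}, applied with threshold $L=L_0+1$, it implies Theorems~\ref{thm:exp} and~\ref{thm:nexp}. For {\rnidec}, recall that $\cls{EXP}$ is closed under complement.

\begin{theorem}\label{thm:games}
For succinct subcube games, deciding whether $\val\ge1$ is $\cls{EXP}$-hard, even if $U=1$. Deciding whether $\val_{\mathbb Z}\ge1$ is $\cls{NEXP}$-hard.
\end{theorem}

\subsubsection*{Exponentially long formulas.}
Consider CNF formulas whose variables are the strings $v\in\{0,1\}^n$. We identify the literal ``$v$ has value $b$'' with the point $y=(v,b)\in\{0,1\}^{n+1}$, and we write $\bar y$ for its negation. A clause is a set of literals. A formula is \emph{Horn} if each clause has at most one literal with $b=1$. The next lemma is the usual tableau construction at exponential scale (cf.~\cite{JL,PY}); Appendix~\ref{app:tableau} contains a proof.

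\begin{lemma}\label{lem:tableau}
Let $\mathcal L\in\cls{NEXP}$. For every word $\omega$ there is a formula $\Phi$ with $2^n$ variables and at most four literals per clause that is satisfiable if and only if $\omega\in\mathcal L$. Given $\omega$, one can compute $n$ in unary and decide whether a given clause belongs to $\Phi$ in polynomial time. If $\mathcal L\in\cls{EXP}$, then $\Phi$ can be chosen to be Horn.
\end{lemma}

\subsubsection*{Constructing a subcube game.}
The game $\Gamma$ has $r=4$, dimension $n+1$, and $U=2^n$. It has two kinds of tests, in which all unspecified subcubes are empty:
\begin{itemize}
\item for all distinct $j,j'\in[4]$ and every literal $y$, the test with $Q_j=\{y\}$ and $Q_{j'}=\{\bar y\}$;
\item for every clause of $\Phi$ and every ordering $y^1,\dots,y^h$ of its literals, the test with $Q_j=\{y^j\}$ for $j\in[h]$.
\end{itemize}
Membership in this family is decidable in polynomial time, so we can compute a succinct description of $\Gamma$.

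\begin{lemma}\label{lem:formula}
We have $\val_{\mathbb Z}(\Gamma)\ge1$ if and only if $\Phi$ is satisfiable. If $\Phi$ is Horn, the same holds for $\val(\Gamma)$.
\end{lemma}

\begin{proof}
Given a satisfying assignment, let each $\mu_j$ be the indicator function of the $2^n$ true literals. Then $\mu(T)\ge1$ for every test.

Conversely, suppose that $\mu(T)\ge1$ for every test. Sum the inequalities $\mu_j(y)+\mu_{j'}(\bar y)\ge1$ over all $2^{n+1}$ literals $y$. The left side is at most $2U=2^{n+1}$, so all of them are equalities. Choosing a third index $j''$ gives
\[
\mu_j(y)=1-\mu_{j''}(\bar y)=\mu_{j'}(y).
\]
Hence all $\mu_j$ equal one function $f$. It satisfies $f(y)+f(\bar y)=1$, and it sums to at least $1$ on every clause.

Set $v$ to true exactly if $f(v,1)=1$. If $f$ is integral, the true literals are those with $f=1$, so $\Phi$ is satisfied. Now let $\Phi$ be Horn, and consider a clause whose negative literals are all false. Then $f$ vanishes on these literals. The clause must therefore have a positive literal with $f=1$, and this literal is true. \qed
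\end{proof}

\begin{proof}[of Theorem~\ref{thm:games}]
By Lemmas~\ref{lem:tableau} and~\ref{lem:formula}, it only remains to achieve $U=1$ in the fractional case. Let $\Gamma'$ have $r=4+n$, dimension $n+1$, and $U=1$. Its tests are all tuples $(Q_1,\dots,Q_{4+n})$ in which $(Q_1,\dots,Q_4)$ is a test of $\Gamma$ and, for each $i\in[n]$, the subcube $Q_{4+i}$ fixes exactly the first $i$ coordinates. This game is again succinct.

The $2^i$ choices for $Q_{4+i}$ partition the cube. The lightest of them thus has mass at most $2^{-i}$, with equality if $\mu_{4+i}$ is the uniform distribution. As these choices are independent of one another and of $Q_1,\dots,Q_4$,
\[
\val(\Gamma')=2^{-n}\val(\Gamma)+\sum_{i=1}^n2^{-i}=1+2^{-n}\bigl(\val(\Gamma)-1\bigr).
\]
So $\val(\Gamma')\ge1$ if and only if $\val(\Gamma)\ge1$. \qed
\end{proof}

\section{Reducing subcube games to MRF}\label{sec:reduction}

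The reduction accesses the tests through the following structure. Let $N$ be a finite set containing distinct elements $\alpha_\lambda,\beta_\lambda$ for $\lambda\in\Lambda$, and put
\[
\code(T):=\{\alpha_\lambda:\lambda\in T\}\cup\{\beta_\lambda:\lambda\in\Lambda\setminus T\}.
\]
Let $N_1\subseteq N$, let $\blocks$ be a family of nonempty subsets of $N$ called \emph{blocks}, and let $p,c$ be positive integers. For $C\subseteq N$, let $\eta(C)$ be the number of blocks contained in $C$. We call $(N,N_1,\blocks,p,c)$ a \emph{selector} for $\tests$ if two conditions hold:
\begin{enumerate}
\item[(S1)] For every $T\in\tests$ there is $C\subseteq N$ with $\eta(C)=p$, $|C\cap N_1|=c$, and $C\cap\{\alpha_\lambda,\beta_\lambda:\lambda\in\Lambda\}=\code(T)$.
\item[(S2)] If $\eta(C)\ge p$ and $|C\cap N_1|\le c$, then both inequalities are equalities, and $C\supseteq\code(T)$ for some $T\in\tests$.
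\end{enumerate}

Succinct games have small selectors. The proof combines Karp's reduction to \textsc{Clique}~\cite{Karp} with an edge count of the kind common in interdiction~\cite{DM,Wood}.

\begin{lemma}\label{lem:selector}
A selector for a succinct subcube game can be computed in polynomial time.
\end{lemma}

\begin{proof}
We build a graph whose vertices carry literals of $\varphi$ and are divided into $q\ge2$ groups. Each variable has a group with its two literals. Each clause has a group with one vertex for each of its literals. Two vertices are adjacent if they lie in different groups and their literals are not complementary.

Let $N=N_1$ be the vertex set, let $\blocks$ be the edge set, and put $c=q$ and $p=\binom q2$. Let $\alpha_\lambda$ and $\beta_\lambda$ be the positive and the negative vertex in the group of $\xi_\lambda$.

Given a satisfying assignment, one true literal from each group forms a $q$-clique. This proves (S1). Conversely, a set of at most $q$ vertices spanning at least $\binom q2$ edges is a $q$-clique, so it has one vertex in each group. Its vertices in the variable groups form an assignment, and its other vertices show that every clause is satisfied. This proves (S2). \qed
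\end{proof}

Theorem~\ref{thm:reduction} follows from Lemma~\ref{lem:selector} and the case $\tau=1$ of the next result.

\begin{theorem}\label{thm:general}
Suppose we are given a subcube game with a selector, and a positive integer $\tau$ in unary. Put
\[
\ell:=|\Lambda|,\qquad k_0:=(\ell+1)(|\blocks|-p)+\ell,\qquad B:=k_0+\tau .
\]
One can compute in polynomial time an acyclic MRF instance with
\[
cB+\min\{\tau,\val\}\le\OPT\le cB+\val,
\]
and likewise for $\OPT_{\mathbb Z}$ and $\val_{\mathbb Z}$. Its capacities lie in $\{1,U,M\}$, where $M-U$ is bounded by a polynomial in $|A|$.
\end{theorem}

\subsubsection*{Constructing an MRF instance.}
The nodes are $s$, $t$, the elements of $N$, the blocks, two nodes $\lambda^-,\lambda^+$ for each label $\lambda$, and nodes $o_{j,i}$ for $j\in[r]$ and $0\le i\le n$. The following arcs are called \emph{wide} and have capacity $M$:
\begin{itemize}
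\item for each $v\in N$, a bundle $I_v$ of $B$ arcs from $s$ to $v$ and a bundle $O_v$ of $B$ arcs from $v$ to $t$;
\item for each block $E$, a bundle $I_E$ of $\ell+1$ arcs from $s$ to $E$, and a bundle of $B$ arcs from $E$ to each $v\in E$;
\item for each label $\lambda$, a bundle of $B$ arcs from $\alpha_\lambda$ to $\lambda^-$, a single arc $a_\lambda=(\lambda^-,\lambda^+)$, a bundle of $B$ arcs from $\lambda^+$ to $\beta_\lambda$, and a single arc $\bar a_\lambda=(\beta_\lambda,t)$.
\end{itemize}
The remaining arcs are called \emph{narrow}:
\begin{itemize}
\item for each $v\in N_1$, a bundle $K_v$ of $B$ arcs from $v$ to $t$, each of capacity $1$;
\item for each $j\in[r]$, arcs $(s,o_{j,0})$ and $(o_{j,n},t)$ of capacity $U$;
\item for each label $\lambda=(j,i,b)$, arcs $(o_{j,i-1},\lambda^-)$ and $(\lambda^+,o_{j,i})$ of capacity $U$.
\end{itemize}
See Fig.~\ref{fig:label}. We set
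\[
k:=B|N|+k_0,\qquad M:=(cB+\tau)|A|^6+U+1 .
\]
Since $c\le|N|\le|A|$ and $\tau\le B\le|A|$, the bound on $M$ holds. The digraph is acyclic. A topological order lists $s$, the blocks, the elements of $N$ other than the $\beta_\lambda$, the nodes $o_{j,i}$ and $\lambda^\pm$ by increasing $i$, the $\beta_\lambda$, and finally $t$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex]
\node[dot,label=left:{$s$}] (s) at (0,0) {};
\node[dot,label=above:{$\alpha_\lambda$}] (al) at (2,0) {};
\node[dot,label=below:{$\lambda^-$}] (lm) at (4,0) {};
\node[dot,label=below:{$\lambda^+$}] (lp) at (6,0) {};
\node[dot,label=above:{$\beta_\lambda$}] (be) at (7.8,0) {};
\node[dot,label=right:{$t$}] (t) at (10,0) {};
\node[dot,label=left:{$o_{j,i-1}$}] (o1) at (3.2,1) {};
\node[dot,label=right:{$o_{j,i}$}] (o2) at (6.8,1) {};
\draw[->,double] (s) -- node[above] {$I_{\alpha_\lambda}$} (al);
\draw[->,double] (al) -- (lm);
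\draw[->] (lm) -- node[above] {$a_\lambda$} (lp);
\draw[->,double] (lp) -- (be);
\draw[->,double] (be) -- node[below,pos=0.35] {$O_{\beta_\lambda}$} (t);
\draw[->] (be) to[bend left=35] node[above] {$\bar a_\lambda$} (t);
\draw[->,double] (s) to[out=-45,in=-140] node[below,pos=0.25] {$I_{\beta_\lambda}$} (be);
\draw[->,double] (al) to[out=-40,in=-125] node[below,pos=0.75] {$O_{\alpha_\lambda}$} (t);
\draw[->,dashed] (o1) -- (lm);
\draw[->,dashed] (lp) -- (o2);
\end{tikzpicture}
\caption{The arcs around a label $\lambda=(j,i,b)$. Double lines are bundles of $B$ wide arcs, solid single lines are single wide arcs, and dashed lines have capacity $U$. The blocks and the bundles $K_v$ are not shown.}
\label{fig:label}
\end{figure}

\subsubsection*{Analysis.}
We use three kinds of $s$-$t$-paths.
\begin{itemize}
\item A \emph{wide path} uses only wide arcs. It has at most six arcs, so there are at most $|A|^6$ wide paths.
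\item For $v\in N_1$, pair the arcs of $I_v$ with those of $K_v$. This gives $B$ arc-disjoint \emph{unit paths} through $v$.
\item For $j\in[r]$ and $y\in\{0,1\}^n$, the \emph{chain path} $P_{j,y}$ visits $s,o_{j,0},\dots,o_{j,n},t$ and uses the arcs $a_{(j,i,y_i)}$ for $i\in[n]$.
\end{itemize}
For a strategy $\mu$, let $x^\mu$ send $cB+\tau$ units on every wide path, one unit on every unit path, and $\mu_j(y)$ units on $P_{j,y}$. By the choice of $M$, this is a flow. It is integral if $\mu$ is. The next lemma gives the lower bounds in Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:lower}
For every $S\in\scen$ there is a test $T\in\tests$ such that all strategies $\mu$ satisfy $\rho(x^\mu,S)\ge cB+\min\{\tau,\mu(T)\}$.
\end{lemma}

\begin{proof}
If a wide path survives, then $\rho(x^\mu,S)\ge cB+\tau$ and any test will do. So assume that $S$ meets every wide path. Then $I_v\subseteq S$ or $O_v\subseteq S$ for each $v\in N$. Define
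\[
C:=\{v\in N:O_v\subseteq S\},\qquad
S_0:=S\setminus\Bigl(\bigcup_{v\in C}O_v\cup\bigcup_{v\in N\setminus C}I_v\Bigr).
\]
We have $|S_0|\le k_0<B$. Hence, apart from the $|N|$ bundles in this union, every bundle of $B$ arcs contains a surviving arc.

Let $E\not\subseteq C$ be a block and let $v\in E\setminus C$. An arc from $E$ to $v$ and an arc of $O_v$ survive, so $I_E\subseteq S_0$. Thus $(\ell+1)(|\blocks|-\eta(C))\le k_0$. By the definition of $k_0$, this gives $\eta(C)\ge p$.

The unit paths through the nodes of $C\cap N_1$ are arc-disjoint and can meet $S$ only in $S_0$. If $|C\cap N_1|>c$, then at least $(c+1)B-k_0=cB+\tau$ of them survive, and again any test will do. Otherwise, (S2) gives $\eta(C)=p$, $|C\cap N_1|=c$, and a test $T$ with $\code(T)\subseteq C$.

Consider a label $\lambda$. If $\beta_\lambda\in C$, then an arc of $I_{\beta_\lambda}$ survives, so $\bar a_\lambda\in S_0$. If $\beta_\lambda\notin C$, then $\lambda\in T$ and $\alpha_\lambda\in C$. In this case each of the four bundles on the route $s,\alpha_\lambda,\lambda^-,\lambda^+,\beta_\lambda,t$ has a surviving arc, where the last bundle is $O_{\beta_\lambda}$. So $a_\lambda\in S_0$.

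We have now found $(\ell+1)(|\blocks|-p)+\ell=k_0$ distinct arcs of $S_0$, so $S_0$ contains no others. Hence $cB$ unit paths survive. Moreover, $S$ contains no narrow arc, and it contains $a_\lambda$ only if $\lambda\in T$. Thus $P_{j,y}$ survives whenever $y\in Q_j(T)$, and $\rho(x^\mu,S)\ge cB+\mu(T)$. \qed
\end{proof}

For the upper bounds, let $x$ be any flow and put $\mu^x_j(y):=x_{P_{j,y}}$. This is a strategy, because $(s,o_{j,0})$ has capacity $U$. It is integral if $x$ is. For $T\in\tests$, take $C$ from (S1) and define
\[
S_T:=\bigcup_{v\in C}O_v\ \cup\bigcup_{v\in N\setminus C}I_v\ \cup\bigcup_{E\in\blocks:\,E\not\subseteq C}I_E\ \cup\ \{a_\lambda:\lambda\in T\}\cup\{\bar a_\lambda:\lambda\in\Lambda\setminus T\}.
\]
Then $|S_T|=k$. The following lemma completes the proof of Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:upper}
Every flow $x$ and every $T\in\tests$ satisfy $\rho(x,S_T)\le cB+\mu^x(T)$.
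\end{lemma}

\begin{proof}
Let $P$ be an $s$-$t$-path that survives $S_T$. If $P$ visits no node of $N$, then it is a chain path $P_{j,y}$. It avoids $a_\lambda$ for all $\lambda\in T$, so $y\in Q_j(T)$. Such paths carry at most $\mu^x(T)$ units in total.

Now suppose that $P$ visits $v\in N$. We claim that $v\in C$. Otherwise, each way of entering $v$ is blocked:
\begin{itemize}
\item The bundle $I_v$ lies in $S_T$.
\item A block $E\ni v$ is not contained in $C$, so the arcs $I_E$ entering it lie in $S_T$.
\item If $v=\beta_\lambda$, then $\lambda\in T$, so the only arc $a_\lambda$ entering $\lambda^+$ lies in $S_T$.
\end{itemize}
As $v\in C$, the path cannot leave $v$ through $O_v$. If $v=\beta_\lambda$, then $\lambda\notin T$, so it cannot use $\bar a_\lambda$. If $v=\alpha_\lambda$, then $\lambda\in T$, so it cannot continue to $\lambda^-$, whose only outgoing arc is $a_\lambda$. Hence $v\in C\cap N_1$ and $P$ uses an arc of $K_v$. These arcs have total capacity $cB$. \qed
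\end{proof}

\section{Exponential support}\label{sec:support}

\begin{proof}[of Theorem~\ref{thm:support}]
Consider the game with $r=U=1$ whose tests are the $2^n$ single points of $\{0,1\}^n$. It is succinct and has value $2^{-n}$. Apply Lemma~\ref{lem:selector} and Theorem~\ref{thm:general} with $\tau=1$. The resulting instance has size polynomial in $n$, and $\OPT=cB+2^{-n}$. By Lemma~\ref{lem:upper}, every optimal flow has $x_{P_{1,y}}\ge2^{-n}$ for all $y$.

For each $S\in\scen$, let $y(S)$ be the point that forms the test given by Lemma~\ref{lem:lower}. Suppose that a distribution $z$ uses fewer than $2^n$ sets. Then some point $y$ equals $y(S)$ with probability greater than $2^{-n}$. Let $\mu$ put mass $1$ on $y$. Lemma~\ref{lem:lower} gives $\sum_Sz_S\,\rho(x^\mu,S)>cB+2^{-n}$, so $z$ is not optimal. \qed
\end{proof}

\section{$\cls{NP}$-hardness of approximation}\label{sec:two}

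As in~\cite{Mat}, we start from fractional coloring. The \emph{fractional chromatic number} $\chif(G)$ is the minimum total weight of a nonnegative weighting of the independent sets of $G$ that covers every vertex with weight at least $1$.

\begin{theorem}[Lund and Yannakakis~\cite{LY}]\label{thm:LY}
Unless $\cls P=\cls{NP}$, no polynomial-time algorithm approximates $\chif$ within a constant factor.
\end{theorem}

\subsubsection*{Constructing an MRF instance.}
Let $G$ have vertex set $[n]$. We use a game with $r=1$ and one test $T_v$ for each vertex $v$. Its subcube consists of the points $y$ with $y_v=1$ and $y_{v'}=0$ for all neighbors $v'$ of $v$. For every $y$, the set $\{v:y\in Q_1(T_v)\}$ is independent. Conversely, the incidence vector of an independent set $J$ lies in $Q_1(T_v)$ for all $v\in J$. Strategies thus correspond to scaled fractional colorings, and
\[
\val=U/\chif(G).
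\]

Since there are only $n$ tests, there is a selector with $p=c=1$. Let $N_1$ consist of a new element $\nu_T$ for each test $T$, and let $N$ consist of $N_1$ and all $\alpha_\lambda,\beta_\lambda$. The blocks are the sets $\code(T)\cup\{\nu_T\}$. The blocks themselves witness (S1). A set with at most one element of $N_1$ contains at most one block, which gives (S2).

For positive integers $g$ and $h\le n$, we apply Theorem~\ref{thm:general} with $\tau:=gk_0$ and $U:=h\tau$. Then $B=(g+1)k_0$.

\begin{proof}[of Theorem~\ref{thm:two}]
Fix $g$ with $(2g+1)/(g+2)>2-\varepsilon$, and run the supposed algorithm on the instance for $h$. If it outputs a number, call this number $R_h$. If it outputs a flow $x$, compute $R_h:=\min_{v}\rho(x,S_{T_v})$. By Theorem~\ref{thm:general} and Lemma~\ref{lem:upper}, in both cases
\[
\frac{B+\min\{\tau,\val\}}{2-\varepsilon}\le R_h\le B+\val .
\]
If $\chif(G)\le h$, then $\val\ge\tau$, so $R_h\ge(2g+1)k_0/(2-\varepsilon)>(g+2)k_0$. If $\chif(G)\ge gh$, then $\val\le k_0$, so $R_h\le(g+2)k_0$.

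The least $h\in[n]$ with $R_h>(g+2)k_0$ therefore satisfies $h\le\lceil\chif(G)\rceil\le2\chif(G)$ and $\chif(G)<gh$. This approximates $\chif(G)$ within the constant $2g$, and Theorem~\ref{thm:LY} gives $\cls P=\cls{NP}$. \qed
\end{proof}

\section{Near-linear hardness of approximation}\label{sec:linear}

Let $\HH$ be a family of $m\ge2$ nonempty subsets of a ground set $W$, with repetitions allowed. A subfamily $\FF$ is \emph{deficient} if $|\bigcup\FF|<|\FF|$. Let $\sigma(\HH)$ be the least size of a deficient subfamily, or $\infty$ if there is none. By Hall's theorem, a matching computation decides whether $\sigma(\HH)=\infty$.

Computing $\sigma$ is $\cls{NP}$-hard by a reduction from \textsc{Clique} (see~\cite{McC}), and planted deficient families have been used in cryptography~\cite{ABW}. We show that MRF captures $\sigma$ with a budget of only $m-1$.

\subsubsection*{Constructing an MRF instance.}
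For positive integers $u_0$ and $R$, the instance $D(\HH,u_0,R)$ has nodes $s,o,t$, a node for each $v\in W$, and a node for each $H\in\HH$. Its arcs are:
\begin{itemize}
\item a bundle of $R$ arcs from $s$ to $o$, each of capacity $1$;
\item an arc $(o,H)$ of capacity $u_0$ for each $H\in\HH$;
\item arcs $(s,v)$ for $v\in W$, arcs $(H,t)$ for $H\in\HH$, and arcs $(v,H)$ for $v\in H$, each of capacity $R(1+\sum_{H\in\HH}|H|)$.
\end{itemize}
The budget is $k:=m-1$. For a flow $x$, let $w^x(H)$ be the flow on the arc $(o,H)$. Note that $w^x(\HH)\le R$.

\begin{lemma}\label{lem:hall}
Suppose that $\sigma(\HH)<\infty$.
\begin{enumerate}
\item[(i)] Every flow $x$ and every deficient $\FF$ satisfy $\rho(x)\le w^x(\FF)$.
\item[(ii)] Given rational weights $w:\HH\to[0,u_0]$ with $w(\HH)\le R$, one can efficiently construct a flow $x$ with $\rho(x)\ge\min\{w(\FF):\FF\text{ deficient}\}-k$.
\end{enumerate}
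\end{lemma}

\begin{proof}
For (i), delete $(s,v)$ for all $v\in\bigcup\FF$ and $(H,t)$ for all $H\notin\FF$. These are at most $m-1$ arcs. Every surviving path uses an arc $(o,H)$ with $H\in\FF$.

For (ii), send $R$ units along every path $s,v,H,t$. In addition, send $w(H)$ units along $s,o,H,t$, split equally over the bundle. All capacities are respected. Let $S\in\scen$. If a path of the first kind survives, then $\rho(x,S)\ge R\ge w(\HH)$. Otherwise, let $\FF$ consist of those $H$ that are not incident with an arc of $S$. Then $(s,v)\in S$ for all $v\in\bigcup\FF$. Hence
\[
m-|\FF|+\Bigl|\bigcup\FF\Bigr|\le|S|\le m-1,
\]
so $\FF$ is deficient. The $w(\FF)$ units routed through $o$ and $\FF$ can meet $S$ only in arcs of capacity $1$. At most $k$ of these units are lost. \qed
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that a polynomial-time algorithm $\gamma(k)$-approximates the value or RNI. Then, given $\HH$ and $\sigma_0$, one can distinguish $\sigma(\HH)\le\sigma_0$ from $\sigma(\HH)>2\gamma(m-1)\,\sigma_0$ in polynomial time.
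\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\HH)$ and $\gamma=\gamma(m-1)$. We may assume $\sigma<\infty$, and $\sigma\ge2$ since the sets are nonempty. In $D(\HH,m,m^2)$, let $x$ be the flow of Lemma~\ref{lem:hall}(ii) for $w\equiv m$. Then
\[
m\sigma/2\le m\sigma-k\le\rho(x)\le\OPT\le m\sigma .
\]
An approximate value thus lies in $[m\sigma/(2\gamma),m\sigma]$. From an approximate distribution $z$ we can compute $\sum_Sz_S\,\rho(x,S)$, which lies in $[m\sigma/2,\gamma m\sigma]$. Either number separates the two cases. \qed
\end{proof}

\subsubsection*{Hardness under Almost-ETH.}
\emph{Almost-ETH} states that for no $\delta>0$ can 3-SAT on $n$ variables be solved in time $O(2^{n^{1-\delta}})$. Manurangsi introduced this hypothesis in the 2026 revision of~\cite{Man}, following the announced refutation of ETH. He proved the following.

\begin{theorem}[Manurangsi~\cite{Man}]\label{thm:Man}
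Let $\varepsilon\in(0,1)$ and assume Almost-ETH. Given a graph $G$ on $n$ vertices and $q\le n$, no polynomial-time algorithm can distinguish whether $G$ has a $q$-clique or every $q$ vertices span at most $2^{-(\log n)^{1-\varepsilon}}\binom q2$ edges.
\end{theorem}

The reduction below is in the spirit of those for deterministic interdiction~\cite{CZ,JV}.

\begin{proof}[of Theorem~\ref{thm:linear}(a)]
We apply Theorem~\ref{thm:Man} with $\varepsilon/2$ and put $\Delta:=2^{-(\log n)^{1-\varepsilon/2}}$. We may assume $q\ge2$. Let $p:=\binom q2$ and let $Z$ be a set of $p-1$ new elements. For $C\subseteq V(G)$, write $\widehat C:=(C\times[p])\cup Z$. The family $\HH$ contains $\widehat e$ for every edge $e$, and $p$ copies of $\widehat{\{v\}}$ for every vertex $v$. Thus $m\le n^3$.

A nonempty subfamily $\FF$ has union $\widehat C$ for some $C$, and $|\widehat C|=p|C|+p-1$. Its size is at most $p|C|$ plus the number of edges spanned by $C$, and this bound can be attained. Hence a $q$-clique gives $\sigma(\HH)\le pq+p\le2pq$. Conversely, if $\FF$ is deficient, then $|\FF|>p|C|$ and $C$ spans at least $p$ edges. In particular, $|C|\ge q$.

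In the second case of Theorem~\ref{thm:Man}, averaging over the $q$-subsets of such a set $C$ gives $\Delta\ge p/\binom{|C|}2\ge q^2/(2|C|^2)$. So $\sigma(\HH)>pq/\sqrt{2\Delta}$. For large $n$, the ratio $1/\sqrt{8\Delta}$ between the two bounds exceeds $2\cdot2^{(\log m)^{1-\varepsilon}}$. Lemma~\ref{lem:gap} completes the proof. \qed
\end{proof}

\subsubsection*{Planted dense subhypergraphs.}
For $\delta\in(0,1/2)$, consider two random families $\HH$ of triples from $[n]$. In the \emph{null model}, each triple is included independently with probability $n^{\delta-2}$. In the \emph{planted model}, we first form a set $Z$ by picking each element of $[n]$ independently with probability $n^{\delta-1}$. Triples inside $Z$ are then included with probability $n^{-\delta(2-\delta/2)}$ instead.
\begin{quote}
\textbf{Planted dense subhypergraph hypothesis.} There are arbitrarily small $\delta>0$ for which no polynomial-time algorithm, given $\HH$, identifies the model with probability $1-o(1)$ under both models.
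\end{quote}
This is a planted form of the \textsc{Hypergraph Dense vs Random} conjecture of Chlamt\'a\v{c}, Dinitz, and Makarychev~\cite{CDM}, with log-densities $\delta$ and $\delta/2$. Dhawan, Mao, and Wein~\cite{DMW} proved that no polynomial of degree $n^{o(1)}$ weakly separates these two models. In their notation, $r=3$, $\gamma=\delta$, $\beta=2-\delta$, and $\alpha=\delta(2-\delta/2)>\beta\gamma$.

Let $\HH_Z$ be the family of included triples inside $Z$, and put $Z=\HH_Z=\emptyset$ in the null model. Let $g:=n^{1-2\delta}$.

\begin{lemma}\label{lem:random}
In both models, with probability $1-o(1)$, we have $m\le n^{1+\delta}$ and $\sigma(\HH\setminus\HH_Z)>g$. In the planted model, with probability $1-o(1)$, we also have $|Z|\le2n^\delta$ and $|\HH_Z|=\Theta(n^{\delta+\delta^2/2})$.
\end{lemma}

\begin{proof}
The bounds on $m$, $|Z|$, and $|\HH_Z|$ follow from Chernoff's inequality. We can couple the models so that $\HH\setminus\HH_Z$ is a subfamily of a null sample. It thus suffices to bound $\sigma$ in the null model.

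Put $\pi:=n^{\delta-2}$. A deficient family of size at most $g$ contains $j+1$ triples within a set of $j$ elements, for some $j\le g$. For large $n$ we have $\mathrm eg^2\pi<1$. The probability of such a configuration is therefore at most
\[
\sum_{j\le g}\Bigl(\frac{\mathrm en}{j}\Bigr)^j(\mathrm ej^2\pi)^{j+1}
\le\sum_{j\le g}(\mathrm e^2jn^{\delta-1})^j
\le\sum_{j\ge1}(\mathrm e^2n^{-\delta})^j=o(1).
\]
This proves the claim. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:linear}(b)]
Choose $\delta$ as in the hypothesis and so small that $(1+\delta)(1-\varepsilon)<1-5\delta$. Let $n$ be large and assume the conclusions of Lemma~\ref{lem:random}. All budgets below are less than $m$, so
\begin{equation}\label{eq:ratio}
k^{1-\varepsilon}=o(n^{1-5\delta}).
\end{equation}
Any $|Z|+1$ members of $\HH_Z$ form a deficient family. Hence $\sigma(\HH)\le3n^\delta$ in the planted model, whereas $\sigma(\HH)>n^{1-2\delta}$ in the null model. By~\eqref{eq:ratio} and Lemma~\ref{lem:gap}, a $k^{1-\varepsilon}$-approximation of the value or of RNI would identify the model.

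Now suppose that an algorithm $k^{1-\varepsilon}$-approximates MRF. We use its flows to locate the planted triples. Put $R:=n^4$ and start with $\HH':=\HH$. While $m':=|\HH'|>g$, compute an approximate flow $x$ for $D(\HH',R,R)$, and keep only the $\lceil m'/2\rceil$ members of $\HH'$ with the largest values $w^x$. This takes $O(\log n)$ rounds. Answer ``planted'' exactly if the final family has a deficient subfamily. In the null model the answer is correct, because the final family has at most $g$ members.

In the planted model, we claim that each round discards at most $|Z|$ members of $\HH_Z$. Suppose that some round discards more. Every discarded triple has $w^x(H)\le2R/m'$, and $|Z|+1$ discarded members of $\HH_Z$ form a deficient family. So Lemma~\ref{lem:hall}(i) gives
\[
\rho(x)\le6n^\delta R/m'.
\]
On the other hand, give weight $R/(2m')$ to every member of $\HH'$, and add $R/(2|\HH_Z|)$ for each member that lies in $\HH_Z$. The total weight is at most $R$. A deficient subfamily either meets $\HH_Z$ or has more than $g$ members. Since $|\HH_Z|\le n^{2\delta}$ and $m'>g$, its weight is at least
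\[
\min\Bigl\{\frac{R}{2n^{2\delta}},\frac{gR}{2m'}\Bigr\}\ge\frac{n^{1-4\delta}R}{2m'} .
\]
Lemma~\ref{lem:hall}(ii) and the choice of $R$ now give $\OPT\ge n^{1-4\delta}R/(3m')$. Thus $\rho(x)\le18\,\OPT/n^{1-5\delta}$, which by~\eqref{eq:ratio} contradicts the guarantee of the algorithm. This proves the claim.

Altogether, only $O(n^\delta\log n)$ of the $\Theta(n^{\delta+\delta^2/2})$ members of $\HH_Z$ are discarded. More than $|Z|$ of them remain, so the answer is ``planted''. We have identified the model, contrary to the hypothesis. \qed
\end{proof}

\section{Conclusion}

The exact complexity of MRF and RNI is now known for every fixed $k$ by~\cite{ACN,Mat}, and for unbounded $k$ by Theorem~\ref{thm:exp}. Our picture of their approximability is less complete. The nearly tight factor $k^{1-\varepsilon}$ rests on an average-case hypothesis, and from $\cls P\ne\cls{NP}$ alone we obtain only $2-\varepsilon$. By Lemma~\ref{lem:gap}, it would suffice to prove that the size of a smallest deficient subfamily is $\cls{NP}$-hard to approximate within large factors. We have not been able to do so.

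All our constructions use a budget that grows with the instance. We do not know whether MRF admits a polynomial-time approximation scheme for fixed $k$, even for $k=2$.

\appendix

\section{Exponentially long formulas (Proof of Lemma~\ref{lem:tableau})}\label{app:tableau}

Fix a deterministic one-tape Turing machine that verifies membership in $\mathcal L$. It starts with $\omega$, a separator, and a binary witness whose length is a fixed exponential function of $|\omega|$. It accepts for some witness if and only if $\omega\in\mathcal L$. If $\mathcal L\in\cls{EXP}$, the witness is empty.

For some $d$ polynomial in $|\omega|$, the machine halts within $2^d$ steps and uses only the cells $1,\dots,2^d$. We let a halting configuration repeat forever. The \emph{content} of a cell is its symbol, together with the state if the head is there. The content of a cell after a step is a fixed function $\psi$ of the previous contents of that cell and its two neighbors. On triples that cannot occur, define $\psi$ arbitrarily.

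Take a variable $Y_{i,j,\theta}$ for every time $0\le i\le2^d$, cell $0\le j\le2^d+1$, and content $\theta$. Encode these variables as strings of a common length $n=O(d)$. Unused strings occur in no clause. The formula $\Phi$ consists of:
\begin{itemize}
\item unit clauses asserting the initial contents of all cells outside the witness, and asserting that cells $0$ and $2^d+1$ are always blank;
\item the clause $Y_{0,j,0}\vee Y_{0,j,1}$ for every witness cell $j$;
\item the clause $\neg Y_{i,j-1,\theta}\vee\neg Y_{i,j,\theta'}\vee\neg Y_{i,j+1,\theta''}\vee Y_{i+1,j,\psi(\theta,\theta',\theta'')}$ for all $i<2^d$, all $j\in[2^d]$, and all $\theta,\theta',\theta''$;
\item the clause $\neg Y_{i,j,\theta}$ whenever $\theta$ contains the rejecting state.
\end{itemize}
These clauses can be recognized in polynomial time, and they are Horn if there are no witness cells.

The tableau of an accepting computation satisfies $\Phi$. Conversely, take a satisfying assignment and choose, for each witness cell $j$, a bit $b$ with $Y_{0,j,b}$ true. Run the machine on this witness. By induction on $i$, the variable $Y_{i,j,\theta}$ is true whenever cell $j$ has content $\theta$ at time $i$. By the last group of clauses, the machine never rejects. So it accepts, and $\omega\in\mathcal L$. \qed

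\end{document}
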